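# A proof of the Füredi–Kim conjectures on saturation numbers of long cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\frac{k-3}{k-4}n\le \operatorname{sat}(n,C_k)\le \frac{k-3}{k-4}n+25k$ for all $n\ge k\ge 750$. This settles a conjecture of Füredi and Kim, with a smaller error term than they conjectured. We also prove their conjecture on the semisaturation number of long cycles, and show that for $n\ge 3k$ its second-order term is $\Theta(\log k)$.

## 1. Introduction

A graph is *$C_k$-semisaturated* if adding any missing edge creates a new cycle of length $k$. Equivalently, any two nonadjacent vertices are joined by a path of length $k-1$. The graph is *$C_k$-saturated* if, in addition, it contains no $C_k$. The minimum numbers of edges of such graphs on $n$ vertices are denoted by $\operatorname{ssat}(n,C_k)$ and $\operatorname{sat}(n,C_k)$.

### Previous results

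The function $\operatorname{sat}(n,C_k)$ is known exactly for $k\le5$ (Ollmann [10], Chen [3]), and up to an additive constant for $k=6$ (Lan, Shi, Wang and Zhang [8]). The best bounds for general $k$ are those of Füredi and Kim [7]:

$$\Big(1+\frac1{k+2}\Big)n-1<\operatorname{sat}(n,C_k)<\Big(1+\frac1{k-4}\Big)n+\binom{k-4}2\qquad(k\ge7,\ n\ge 2k-5),$$

$$\Big(1+\frac1{2k-2}\Big)n-2<\operatorname{ssat}(n,C_k)<\Big(1+\frac1{2k-10}\Big)n+k-1\qquad(n\ge k\ge6).$$

They conjectured that, for all sufficiently large $k$,

$$\operatorname{sat}(n,C_k)=\Big(1+\frac1{k-4}\Big)n+O(k^2),\qquad \operatorname{ssat}(n,C_k)=\Big(1+\frac1{2k-10}\Big)n+O(k).$$

Mohammadian, Poursoltani and Tayfeh-Rezaie [9] proved that $\operatorname{sat}(n,C_k)=\frac{k-3}{k-4}n+O_k(1)$ for each fixed **even** $k\ge28$. To my knowledge, the odd case of the first conjecture, its error term as a function of $k$, and the second conjecture have all remained open.

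### New results

**Theorem 1.** For all $n\ge k\ge750$,
$$\Big(1+\frac1{k-4}\Big)n\le\operatorname{sat}(n,C_k)\le\Big(1+\frac1{k-4}\Big)n+25k.$$
The upper bound holds for all $n\ge k\ge60$.

**Theorem 2.** For all $n\ge k\ge750$,
$$\operatorname{ssat}(n,C_k)\ge\Big(1+\frac1{2k-10}\Big)n.$$
For all $k\ge6$ and $n\ge3k$,
$$\operatorname{ssat}(n,C_k)\le\Big(1+\frac1{2k-10}\Big)n+6\log_2k+2.$$

**Theorem 3.** There is an absolute constant $k_1$ such that, for $n\ge k\ge k_1$, both lower bounds can be increased by $\frac1{40}\log_2k$.

Thus both conjectures hold, for both parities of $k$ and with absolute implied constants. The order $O(k)$ of the error in Theorem 1 is best possible over the range $n\ge k$, because $\operatorname{sat}(k,C_k)=\lceil 3k/2\rceil$ for $k\ge53$ [4, 5]. The threshold $750$ is not optimized. We claim no new lower bound below it, so the result of [9] for even $28\le k<750$ is not superseded.

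For the lower bounds we choose a subgraph $S$ that maximizes a density potential. We show that, apart from leaves, the rest of the graph consists of paths of length about $k$ with both ends in $S$, and that these paths overlap only near their ends. An exact count then gives both bounds.

## 2. Preliminaries

We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of a graph $F$, and $\varepsilon(F)=e(F)-v(F)$ for its *excess*. The length $|P|$ of a path or cycle is its number of edges.

Let $Q$ be a path with both ends in $F$, or a cycle meeting $F$. Cut $Q$ into segments at the vertices of $F$, and call a segment *new* if it is not an edge of $F$. Then

$$\varepsilon(F\cup Q)-\varepsilon(F)=\text{the number of new segments of }Q. \tag{1}$$

In particular, the excess increases if $Q\not\subseteq F$.

**In Sections 2–4, $G$ is a $C_k$-semisaturated graph on $n\ge k\ge750$ vertices.**

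The graph $G$ is connected. No two leaves have a common neighbour, and no leaf has a neighbour of degree two. Indeed, either situation would give a nonadjacent pair whose only connecting path has length two.

Let $H$ be obtained from $G$ by deleting all leaves, and let $Y\subseteq V(H)$ be the set of neighbours of leaves. Then $H$ is connected, has minimum degree at least two, and satisfies

$$n=v(H)+|Y|\le 2v(H),\qquad e(G)=n+\varepsilon(H). \tag{2}$$

For distinct $u,v\in V(H)$, semisaturation gives a $u$–$v$ path in $H$

* **(P0)** of length $k-1$, if $u$ and $v$ are nonadjacent;
* **(P1)** of length $k-2$, if $u\in Y$;
* **(P2)** of length $k-3$, if $u,v\in Y$.

Degrees refer to $H$ unless indicated otherwise. A path is *bare* if all its inner vertices have degree two. A cycle that contains one edge of a bare path contains the whole path.

**Lemma 4.** Let $T$ be a bare path and let $1\le J\le\min(|T|-2,\,k-3)$. Then $T$ lies in cycles $Q_1,\dots,Q_J$ with $|Q_j|=k+j$. Their union $F$ satisfies
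$$\varepsilon(F)\ge\log_2J,\qquad e(F)\le k+1+(k+J-|T|)\,\varepsilon(F).$$

*Proof.* Write $T=t_0t_1\dots$. For $1\le j\le J$, the vertex $t_{j+1}$ is an inner vertex of $T$, so it is not adjacent to $t_0$. Take a $t_0$–$t_{j+1}$ path of length $k-1$. If it contained one of $t_1,\dots,t_j$, it would equal $t_0\dots t_{j+1}$, which is too short. So these two paths form a cycle $Q_j$ of length $k+j$, and $Q_j\supseteq T$.

The graph $F$ is connected, so its cycle space has dimension $\varepsilon(F)+1$. Hence at most $2^{\varepsilon(F)}$ cycles of $F$ contain a given edge, which gives the first inequality.

For the second, start with $Q_1$, which has excess zero, and add the other cycles one at a time. Each step that changes the graph adds at most $k+J-|T|$ edges and, by (1), increases the excess. ∎

By Lemma 4, $H$ is not a cycle. Its edges therefore split into *chains*: paths or cycles that start and end at vertices of degree at least three, and whose other vertices have degree two. A chain of length $\ell$ contains a bare path of length $\ell-1$.

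## 3. The structure of semisaturated graphs

Put
$$M=k-60,\qquad K=k+16,\qquad D=2(K-M)=152,\qquad L=\lfloor (M-1)/3\rfloor .$$
Since $k\ge750$, we have

$$3L<M,\qquad L\ge \frac k3-21>K-M,\qquad 3M>2K,\qquad 2(M-2D)\ge k+22. \tag{3}$$

Among all subgraphs of $H$, including the empty one, choose $S$ to maximize
$$\Phi(F)=M\varepsilon(F)-e(F).$$
Then $\Phi(S)\ge0$. Every vertex of $S$ has degree at least two in $S$, and no component of $S$ is a cycle, since deleting an offending vertex or component would increase $\Phi$. By the definition of $\Phi$,

$$v(S)=(k-61)\,\varepsilon(S)-\Phi(S). \tag{4}$$

By maximality,

$$e(F)-e(S)\ge M\big(\varepsilon(F)-\varepsilon(S)\big)\qquad\text{whenever }S\subseteq F\subseteq H. \tag{5}$$

An *ear* is a path **of length at most $K$** that has two distinct ends in $S$ and has no inner vertex or edge in $S$. By (5), every ear has length at least $M$.

**Lemma 5.** Every bare path $T$ of length $L$ with no edge in $S$ lies in an ear.

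*Proof.* No inner vertex of $T$ lies in $S$, because all degrees in $S$ are at least two. Apply Lemma 4 with $J=17$. If some $Q_j$ has at least two vertices in $S$, cut it at its vertices in $S$. The segment containing $T$ has distinct ends and length at most $k+16$, so it is an ear.

Otherwise $F=Q_1\cup\dots\cup Q_{17}$ has no edge in $S$. Then $\varepsilon(S\cup F)-\varepsilon(S)\ge\varepsilon(F)$, so (5) and Lemma 4 give
$$M\varepsilon(F)\le e(F)\le k+1+(k+17-L)\,\varepsilon(F).$$
Thus $(L-77)\varepsilon(F)\le k+1$. Since $\varepsilon(F)\ge5$, we obtain $5(k/3-98)\le k+1$, which is false for $k\ge750$. ∎

**Lemma 6.** $H$ is the union of $S$ and all the ears.

*Proof.* Let $W$ be this union. Suppose that the graph $R$ formed by the edges outside $W$ is nonempty. All degrees in $W$ are at least two. Hence $R$ is a union of chains, and every vertex of $A=V(R)\cap V(W)$ has degree at least three. By Lemma 5, every chain in $R$ has length at most $L$.

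Put $t=\sum_{v\in A}\deg_R v$ and $y=e(R)-|V(R)\setminus A|$. Then
$$2y=t+\sum_{v\in V(R)\setminus A}(\deg v-2).$$
Count the ends of chains, using $d\le3(d-2)$ for $d\ge3$. This shows that $R$ has at most $\frac12\big(t+3(2y-t)\big)=3y-t$ chains. Consequently $y>0$ and $e(R)\le L(3y-t)$.

Let $U$ be the union of $S$ and at most $t$ ears, chosen so that $A\subseteq V(U)$. Add these ears one at a time. By (1), each addition lowers $\Phi$ by at most $K-M$, so $\Phi(U)\ge\Phi(S)-(K-M)t$. Also $\varepsilon(U\cup R)=\varepsilon(U)+y$. Therefore
$$\Phi(U\cup R)-\Phi(S)\ge My-L(3y-t)-(K-M)t=(M-3L)y+(L-K+M)t.$$
The right side is positive by (3), contradicting the choice of $S$. ∎

### Root paths and trunks

For $v\in V(H)\setminus V(S)$, let $m(v)\ge1$ be the number of ears through $v$. Call $v$ *shared* if $m(v)\ge2$.

**Lemma 7.** Each shared vertex $v$ is joined to $S$ by a path of length at most $D$ that is contained in every ear through $v$.

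*Proof.* Let $P$ and $P'$ be distinct ears through $v$, with $c$ common edges. Suppose $P$ has $s$ new segments with respect to $S\cup P'$. Then $s\ge1$, and (1) and (5) give
$$(1+s)M\le |P|+|P'|-c\le 2K-c.$$
As $3M>2K$, we get $s=1$ and $c\le D$.

So $P$ consists of one new segment, preceded and followed by possibly trivial subpaths of $P'$ of total length at most $D$. In particular, $v$ is joined to an end of $P$ by a path in $P\cap P'$ of length at most $D$. Since $|P|>2D$, this is the subpath of $P$ from $v$ to the nearer end of $P$. Hence it does not depend on $P'$. ∎

Call this path the *root path* of $v$. All its vertices outside $S$ are shared, and their root paths are its final segments.

Let $H_0$ be the union of $S$ and all root paths. We can build $H_0$ from $S$ by adding the shared vertices in order of root-path length, each with a single edge. Thus $H_0$ consists of $S$ together with pairwise disjoint, possibly trivial, trees, one rooted at each vertex of $S$.

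By Lemma 7, the shared vertices of an ear $P$ form an initial and a final segment of its interior, each with at most $D$ vertices. The *trunk* $T_P$ is the subpath of $P$ whose inner vertices are exactly the unshared inner vertices of $P$. Trunks have the following properties.

* $|T_P|\ge M-2D=k-364$, and each end of $T_P$ is shared or lies in $S$.
* Trunks are bare, by Lemma 6.
* Distinct trunks can meet only at their ends.
* $H$ is obtained from $H_0$ by adding the trunks.

Writing $N$ for the number of ears, we therefore have

$$\varepsilon(H)=\varepsilon(S)+N. \tag{6}$$

**Lemma 8.** If $T_P$ lies in a cycle of length $c\le k+2$, then the ends of $P$ are joined in $S$ by a path of length $c-|P|$. In particular, $|P|\le c-1$.

*Proof.* By (3), the cycle is too short to contain a second trunk, so it uses no edge of another trunk. The rest of the cycle is therefore a path in $H_0$ between the ends of $T_P$. These ends lie in the trees rooted at the two distinct ends of $P$. So the path follows $P$ to one root, runs in $S$ to the other root, and then follows $P$ again. ∎

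Let $B=\{v\in V(S):\deg_Sv\ge3\}$. For $v\in V(S)$, let $\rho(v)$ be the distance in $S$ from $v$ to $B$. Put
$$Z=\{v\in V(S):\rho(v)\le6\}.$$
The inner vertices of a shortest path to $B$ have degree two in $S$. Hence

$$|Z|\le\sum_{b\in B}(1+6\deg_Sb)\le19\sum_{b\in B}(\deg_Sb-2)=38\,\varepsilon(S). \tag{7}$$

**Lemma 9.** An ear $P$ with ends $a,b$ satisfies $|P|\le k$ and $\rho(a)+\rho(b)\le k+2-|P|$.

*Proof.* By Lemmas 4 and 8, $S$ contains $a$–$b$ paths of lengths $k+1-|P|$ and $k+2-|P|$. The first gives $|P|\le k$. The union of the two paths contains a cycle. This cycle meets $B$, since no component of $S$ is a cycle. So one of the two paths meets $B$. ∎

The next lemma is a variant of [9, Lemma 4.3].

**Lemma 10.** Let $T=at_1t_2\dots$ and $T'=at'_1t'_2\dots$ be distinct trunks with a common end $a$, and let $1\le i,j\le3$. Suppose there is a $t_i$–$t'_j$ path $Q$ of length $\ell$, where $7\le\ell\le k-1$. Then $T$ lies in a cycle of length $\ell+i-j$, or $T'$ lies in a cycle of length $\ell+j-i$.

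*Proof.* From each of its ends, $Q$ follows the corresponding trunk until it reaches an end of that trunk. If it moves towards $a$ at both ends, then $\ell=i+j\le6$. If it moves away from $a$ at both ends, then $\ell\ge2(M-2D)-6>k$. Both are impossible.

Suppose that $Q$ moves away from $a$ at $t_i$ and towards $a$ at $t'_j$. Then $Q$ avoids $t_1,\dots,t_{i-1}$. Replacing its segment $at'_1\dots t'_j$ by $at_1\dots t_i$ gives a cycle of length $\ell+i-j$ containing $T$. The remaining case is symmetric. ∎

## 4. The lower bounds

Put $\sigma=\sum_{v\in V(H)\setminus V(S)}(m(v)-1)$.

### 4.1 Saturated graphs

Assume that $G$ contains no $C_k$. We first recall an observation of Barefoot et al. [1]:

$$\text{no vertex of }Y\text{ has a neighbour of degree two in }H. \tag{8}$$

Indeed, suppose $y\in Y$ and $N_H(w)=\{y,w'\}$. The $y$–$w'$ path of length $k-2$ given by (P1) avoids $w$, and so it closes through $w$ to a $C_k$. By (8), no vertex of a trunk, including its ends, lies in $Y$.

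For an ear $P$ with ends $a,b$, put $g(P)=|P|-(k-3)$. Lemma 9 gives

$$g(P)\le3,\qquad g(P)\le5-\rho(a)-\rho(b). \tag{9}$$

The ear $P$ has $k-4+g(P)$ inner vertices, so

$$n=v(S)+(k-4)N+\sum_Pg(P)+|Y|-\sigma. \tag{10}$$

Call $P$ *heavy* if $g(P)>0$. Let $X$ be the set of ends of trunks of heavy ears. Note that $X\cap Y=\varnothing$.

**Claim A.** The trunk of a heavy ear has no end in common with another trunk.

Suppose $T=T_P$ has an end in common with another trunk $T'$. Apply (P0) and Lemma 10 to the nonadjacent vertices $t_1$ and $t'_2$. As there is no $C_k$, the trunk $T$ lies in a cycle of length $k-2$. Lemma 8 gives $|P|\le k-3$, so $P$ is not heavy.

**Claim B.** $\frac32|X\setminus V(S)|+|Y\setminus V(S)|\le\sigma$.

A vertex of $Y\setminus V(S)$ lies on no trunk, so it is shared and contributes at least one to $\sigma$. It remains to show that $m(v)\ge3$ for every $v\in X\setminus V(S)$.

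Let $v$ be an end of $T_P$, where $P$ is heavy. Since $v$ is shared, it lies on another ear $P'$. By Claim A it is not an end of $T_{P'}$. So $v$ is an inner vertex of the root path of a shared end $u$ of $T_{P'}$.

The ear $P$ does not contain $u$. Otherwise it would contain this root path, and both neighbours of $v$ on $P$ would be shared or in $S$. But one of them is an inner vertex of $T_P$. Now at least two ears pass through $u$. They all contain $v$ and differ from $P$, so $m(v)\ge3$.

**Claim C.** Let $Y'=(Y\cap V(S))\setminus Z$. Then $\sum_Pg(P)\le\frac32|X|-|Y'|$.

By Claim A there are $|X|/2$ heavy ears. By (9) they contribute at most $\frac32|X|$.

Let $I$ be the set of vertices adjacent in $S$ to a vertex of $Y'$. All vertices of $Y'\cup I$ have $\rho\ge6$, and hence have degree two in $S$. Counting the pairs $(y,w)\in Y'\times I$ with $yw\in E(S)$ gives $|I|\ge|Y'|$.

By (8), each $w\in I$ is incident with an edge of $H$ outside $S$. By Lemma 6, $w$ is an end of an ear. By (9), an ear with $i\ge1$ ends in $I$ has $g(P)\le5-6i\le-i$. So the ears that are not heavy contribute at most $-|I|\le-|Y'|$. This proves Claim C.

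By (9), $X\cap V(S)\subseteq Z$. Claims B and C, the disjointness of $X$ and $Y$, and (7) now give
$$\sum_Pg(P)+|Y|\le\tfrac32|X|+|Y\setminus Y'|\le\sigma+\tfrac32|Z|\le\sigma+57\,\varepsilon(S).$$
Substituting in (10) and using (4) and (6), we obtain

$$n\le v(S)+57\,\varepsilon(S)+(k-4)N=(k-4)\,\varepsilon(H)-\Phi(S). \tag{11}$$

Since $\Phi(S)\ge0$ and $e(G)=n+\varepsilon(H)$, this proves the lower bound in Theorem 1. ∎

### 4.2 Semisaturated graphs

Now $G$ may contain $C_k$. Give weight two to the vertices of $Y$ and weight one to the other vertices of $H$. The total weight is $n$. Let $\omega(P)$ be the weight of the inner vertices of an ear $P$. Then

$$n\le2v(S)+\sum_P\omega(P)-\sigma. \tag{12}$$

In this subsection, call $P$ *heavy* if $\omega(P)\ge2k-9$.

Let $P$ be heavy. Since $|P|\le k$, the number of its inner vertices outside $Y$ is $2(|P|-1)-\omega(P)\le7$. So two consecutive vertices of $T_P$ lie in $Y$. By (P2), $T_P$ lies in a cycle of length $k-2$, and Lemma 8 gives $|P|\le k-3$. As $P$ is heavy, it follows that

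* $|P|=k-3$ and $\omega(P)\le2k-8$;
* at most one inner vertex of $P$ lies outside $Y$.

Suppose that the trunks of two heavy ears have a common end. In the notation of Lemma 10, there is $i\le3$ with $t_i,t'_i\in Y$. By (P2) and Lemma 10, one of the two trunks lies in a cycle of length $k-3$. By Lemma 8, its ear has length at most $k-4$, a contradiction.

Hence the set $X$ of ends of trunks of heavy ears has exactly two vertices for each heavy ear. It follows that
$$\sum_P\omega(P)\le(2k-10)N+|X|.$$
The vertices of $X\setminus V(S)$ are shared, and $X\cap V(S)\subseteq Z$ by Lemma 9. So $|X|\le\sigma+38\,\varepsilon(S)$. Using (12), (4) and (6), we obtain

$$n\le(2k-84)\,\varepsilon(S)+(2k-10)N-2\Phi(S)\le(2k-10)\,\varepsilon(H)-2\Phi(S). \tag{13}$$

This proves the lower bound in Theorem 2. ∎

### 4.3 Proof of Theorem 3

Let $k$ be sufficiently large. Put $\lambda=k-4$ in the saturated case and $\lambda=2k-10$ in the semisaturated case. We must bound $\Delta=\varepsilon(H)-n/\lambda$ from below. By (11) and (13), $\Delta\ge\Phi(S)/k$. Let $\ell$ be the maximum length of a bare path.

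Suppose first that $\ell\ge k/20$. Apply Lemma 4 to a longest bare path, with $J=\lfloor k/50\rfloor$. This gives
$$\Phi(S)\ge\Phi(F)\ge\Big(\frac{3k}{100}-60\Big)\log_2J-(k+1),$$
and hence $\Delta\ge\frac1{40}\log_2k$.

Suppose now that $\ell<k/20$. As in Lemma 6, counting ends shows that $H$ has at most $3\varepsilon(H)$ chains. Therefore
$$k\le n\le2e(H)\le6(\ell+1)\,\varepsilon(H).$$
Since $6(\ell+1)\le\lambda/2$, we get $\Delta\ge\varepsilon(H)/2$. If $\ell<\sqrt k$, the display gives $\varepsilon(H)\ge k/(6\sqrt k+6)$. Otherwise, Lemma 4 with $J=\ell-2$ gives $\varepsilon(H)\ge\varepsilon(F)\ge\log_2(\sqrt k-2)$, as $H$ and $F$ are connected. In both cases $\Delta\ge\frac1{40}\log_2k$. ∎

## 5. The constructions

The notation in this section is independent of Sections 2–4.

### 5.1 The upper bound in Theorem 1

We keep the frame of the Füredi–Kim construction [7], but replace its clique by a sparse graph with no Hamiltonian path. The idea of obtaining such graphs from maximally non-Hamiltonian graphs appears in [6]. We use one published result.

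**Theorem (Clark and Entringer [4]; Clark, Entringer and Shapiro [5]).** For every $m\ge53$ there is a non-Hamiltonian graph with $m$ vertices and $\lceil3m/2\rceil$ edges in which any two nonadjacent vertices are joined by a Hamiltonian path.

Let $k\ge60$, and let $\Gamma$ be such a graph with $m=k-7$. Choose a vertex $v$ of degree at most three. Form a graph $F$ on $k-4$ vertices by adding to $\Gamma$ a vertex $v'$ adjacent to $v$ and to all of $N_\Gamma(v)$, a leaf $x$ at $v$, and a leaf $x'$ at $v'$. Then:

* **(F1)** $F$ has no Hamiltonian path. Such a path would have the form $xv\dots v'x'$ and would give a Hamiltonian cycle of $\Gamma$.
* **(F2)** $F$ has a path $\Pi$ on $k-5$ vertices, namely $x'v'$ followed by a Hamiltonian path of $\Gamma$ starting at $v$.
* **(F3)** If $u,w\in V(\Gamma)\setminus\{v\}$ are nonadjacent, then $F+uw$ has a Hamiltonian path. It is obtained by opening a Hamiltonian cycle of $\Gamma+uw$ at $v$.

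Write $n=k+r+t(k-4)$ with $t\ge0$ and $0\le r\le k-5$. Take the disjoint union of $F$, an edge $a_1a_2$, a further $\lfloor r/2\rfloor$ disjoint *spare* edges, and, if $r$ is odd, one isolated vertex $z_0$. Add two nonadjacent vertices $b_1,b_2$ joined to all these vertices, and call the result $Q$.

Finally, add $t$ internally disjoint $a_1$–$a_2$ paths of length $k-3$ with new inner vertices. Call these the *outer paths*. The resulting graph $G_0$ has $n$ vertices.

**$G_0$ contains no $C_k$.** A cycle of $Q$ with at most one of $b_1,b_2$ has at most $k-3$ vertices. A cycle of $Q$ through both consists of $b_1,b_2$ and two paths of $Q-\{b_1,b_2\}$. These paths have at most $k-4$ vertices in total if both lie in $F$. Otherwise they have at most $(k-5)+2$ vertices, by (F1). So $Q$ contains no $C_k$.

A $C_k$ containing an outer path would require an $a_1$–$a_2$ path of length three, and $G_0$ has none.

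**Paths in $Q$.** We need two facts.

(a) *$Q$ has $a_1$–$a_2$ paths of lengths $1,2,4,5,\dots,k-2$.* Use $a_1a_2$, $a_1b_1a_2$, and $a_1b_1\Pi'b_2a_2$ for subpaths $\Pi'$ of $\Pi$.

(b) *For $q\in V(Q)\setminus\{a_1,a_2\}$, $i\in\{1,2\}$ and $5\le\ell\le k-2$, there is an $a_i$–$q$ path of length $\ell$ in $Q$.*

To prove (b), assume by symmetry that $i=1$. For $q=b_2$, use $a_1a_2b_1\Pi'b_2$, and argue symmetrically for $q=b_1$. For any other $q$, use $a_1a_2b_1\Pi'b_2\Pi''$, where $\Pi'$ and $\Pi''$ are disjoint nonempty paths with $\ell-3$ vertices in total and $\Pi''$ ends at $q$. If $q\notin\Pi$, take $\Pi''=q$ and $\Pi'\subseteq\Pi$. If $q\in\Pi$, take a subpath of $\Pi$ on $\ell-3$ vertices containing $q$, and delete one of its edges at $q$.

**Pairs meeting the interior of an outer path.** We show that each such nonadjacent pair is joined by a path of length $k-1$. Number the positions on each outer path $0,\dots,k-3$, starting from $a_1$.

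Suppose the two vertices have positions $i\le j$, on the same outer path or on different ones. Then $j-i\le k-4$.

* If $j-i\ne1$, go from the first vertex to $a_1$, cross $Q$ to $a_2$ in $j-i+2$ steps by (a), and go on to the second vertex. The length is $i+(j-i+2)+(k-3-j)=k-1$.
* If $j-i=1$, the vertices are inner vertices of different outer paths. Go from the first to $a_2$, use the edge $a_2a_1$, and go on to the second. The length is $(k-3-i)+1+j=k-1$.

Suppose instead that one vertex is $q\in V(Q)\setminus\{a_1,a_2\}$. Go from the other vertex to the nearer end of its outer path, and then apply (b).

**Pairs in $Q$.** Let $\Sigma$ consist of $a_1,a_2,b_1,b_2,x,x',v,v'$, the vertices of $N_\Gamma(v)$, and $z_0$ if it exists. Then $|\Sigma|\le12$. Every nonadjacent pair in $V(Q)\setminus\Sigma$ is joined by a path of length $k-1$:

* For $u,w\in V(\Gamma)$, close the path in (F3) through $b_1a_1a_2b_2$. This gives a $C_k$ in $Q+uw$.
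* For $u\in V(\Gamma)$ and an end $z$ of a spare edge $zz'$, use $zz'b_1a_1a_2b_2x$ followed by a Hamiltonian $v$–$u$ path of $\Gamma$.
* For ends $z,w$ of different spare edges $zz'$ and $ww'$, use $zz'b_1\Pi'b_2w'w$, where $\Pi'\subseteq\Pi$ has $k-6$ vertices.

Now extend $G_0$ to a maximal $C_k$-free graph $G$ on the same vertex set. Then $G$ is $C_k$-saturated, and every added edge lies inside $V(Q)$ and meets $\Sigma$.

Since $v(Q)<2k$, at most $24k$ edges of $G[V(Q)]$ meet $\Sigma$. At most $e(\Gamma)+r/2<2k$ of its edges do not. Hence
$$e(G)\le t(k-3)+26k\le\frac{k-3}{k-4}(n-k)+26k\le\frac{k-3}{k-4}\,n+25k.\qquad ∎$$

### 5.2 The upper bound in Theorem 2

We combine the paths with pendant leaves from [7] with the binary-chord idea familiar from sparse pancyclic graphs (cf. [2]). Let $k\ge6$ and $q=\lceil\log_2k\rceil$.

**The gadget.** Start with a path $p_0\dots p_{k-2}$ from $a=p_0$ to $b=p_{k-2}$. For $i=1,\dots,q$ put
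$$s_i=\min\Big(2^{i-1},\ k-2-q-\sum_{j<i}s_j\Big).$$
These numbers sum to $k-2-q$, and their subset sums take every integer value from $0$ to $k-2-q$.

Split the path into consecutive blocks of lengths $s_i+1$, and join the ends of each block if they are not already adjacent. This gives $a$–$b$ paths of all lengths from $q$ to $k-2$. Also join $a$ to $p_{k-1-\ell}$ for $2\le\ell<q$. The resulting *gadget* has at most $2q-2$ chords, and it has $a$–$b$ paths of all lengths from $2$ to $k-2$.

**The graph.** Take an edge $ab$ and three gadgets that share only $a$ and $b$. This uses $3k-7$ vertices. Divide the remaining vertices into
$$t=\Big\lceil\frac{n-3k+7}{2k-10}\Big\rceil\le\frac n{2k-10}$$
nonempty groups of size at most $2k-10$. From a group of size $s$, form an $a$–$b$ path with $\lceil s/2\rceil$ inner vertices, and attach one leaf to each of $\lfloor s/2\rfloor$ of these inner vertices. Each such path has length at most $k-4$. The resulting graph $G$ satisfies
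$$e(G)-n\le-1+(3+t)+3(2q-2)\le\frac n{2k-10}+6\log_2k+2.$$

**Semisaturation.** Call the gadgets and the paths with their leaves *pieces*. The vertices $a$ and $b$ belong to every piece. The *spine* of a piece is its original $a$–$b$ path. For a vertex $u$ of a piece, let $\alpha(u)$ and $\beta(u)$ be the lengths of the paths from $u$ to $a$ and to $b$ along the spine, including the pendant edge if $u$ is a leaf. Then $\alpha(u)+\beta(u)\le k-2$.

Let $u$ and $w$ be nonadjacent. We claim that, after possibly exchanging their names, the path from $u$ to $a$ and the path from $w$ to $b$ are disjoint and have total length $h\le k-2$.

* If $u$ and $w$ lie in a common piece, they lie at, or hang from, different vertices of its spine. Let $u$ be the one nearer to $a$. Then $h\le k-3$.
* Otherwise, both choices give disjoint paths. The two totals $\alpha(u)+\beta(w)$ and $\alpha(w)+\beta(u)$ sum to at most $2(k-2)$, so one of them is at most $k-2$.

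Also $h\ge1$, because $\{u,w\}\ne\{a,b\}$. The two paths use at most two pieces. Join them by an $a$–$b$ path of length $k-1-h\in[1,k-2]$, using either the edge $ab$ or an unused gadget. This gives a $u$–$w$ path of length $k-1$, so $G$ is $C_k$-semisaturated. ∎

## References

1. C. A. Barefoot, L. H. Clark, R. C. Entringer, T. D. Porter, L. A. Székely and Zs. Tuza, Cycle-saturated graphs of minimum size, *Discrete Math.* 150 (1996), 31–48.
2. J. A. Bondy, Pancyclic graphs I, *J. Combin. Theory Ser. B* 11 (1971), 80–84.
3. Y.-C. Chen, Minimum $C_5$-saturated graphs, *J. Graph Theory* 61 (2009), 111–126.
4. L. H. Clark and R. C. Entringer, Smallest maximally nonhamiltonian graphs, *Period. Math. Hungar.* 14 (1983), 57–68.
5. L. H. Clark, R. C. Entringer and H. D. Shapiro, Smallest maximally nonhamiltonian graphs II, *Graphs Combin.* 8 (1992), 225–231.
6. A. Dudek, G. Y. Katona and A. P. Wojda, Hamiltonian path saturated graphs with small size, *Discrete Appl. Math.* 154 (2006), 1372–1379.
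7. Z. Füredi and Y. Kim, Cycle-saturated graphs with minimum number of edges, *J. Graph Theory* 73 (2013), 203–215; arXiv:1103.0067.
8. Y. Lan, Y. Shi, Y. Wang and J. Zhang, The saturation number of $C_6$, *Discrete Math.* 348 (2025), 114504.
9. A. Mohammadian, M. Poursoltani and B. Tayfeh-Rezaie, On saturation numbers of complete multipartite graphs and even cycles, arXiv:2506.09767 (2025).
10. L. T. Ollmann, $K_{2,2}$-saturated graphs with a minimal number of edges, *Proc. Third Southeastern Conference on Combinatorics, Graph Theory and Computing* (1972), 367–392.
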